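\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\scalar}[1]{\left\langle #1\right\rangle}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{dfn*}{Definition}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Refined Brascamp--Lieb inequalities for optimal-transport maps:\\ best constants and curvature-free terms}
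\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolesnikov and Milman refined the Brascamp--Lieb variance inequality for a log-concave measure $\mu$ by transporting it optimally onto a second log-concave measure $\nu$, at the price of a factor of $2$. We show that their inequality is the midpoint of a one-parameter family, which starts at the classical inequality, and that this family describes all possible coefficients of the three curvature terms involved, in every dimension. We then add terms which do not require any curvature. For bounded supports this gives a dimension-free Payne--Weinberger inequality for optimal plans and along Wasserstein geodesics. The corresponding Kannan--Lov\'asz--Simonovits inequality, with the radii replaced by covariances, is shown to be false already in the plane. A weaker covariance term may always be added: the Hessian metric of the transport between any two isotropic log-concave measures on $\Real^d$ has spectral gap at least $c\,d^{-1/4}$.
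\end{abstract}

\section{Introduction}

Let $\mu=\exp(-V)dx$ be a log-concave probability measure on an open convex set $\Omega\subset\Real^d$. Call a continuous field $Q$ of positive-definite matrices on $\Omega$ \emph{admissible} for $\mu$ if
\begin{equation}\label{eq:adm}
\Var_\mu(f)\le\int_\Omega\scalar{Q^{-1}\nabla f,\nabla f}d\mu\qquad\forall f\in C^1(\Omega).
\end{equation}
In this language, the theorem of H.~Brascamp and E.~Lieb \cite{BL} says that $D^2V$ is admissible whenever it is positive-definite.

A.~Kolesnikov and E.~Milman \cite{KM} found further admissible fields by means of optimal transport. Let $\nu=\exp(-W)dy$ be another log-concave probability measure, and let $T=\nabla\Phi$ be the Brenier map from $\mu$ onto $\nu$, which is assumed smooth throughout. Set $g=D^2\Phi$ and
\[
Q_W:=g\cdot D^2W(T)\cdot g,\qquad H_{ij}:=\Tr\bigl[g^{-1}g_{x_i}\,g^{-1}g_{x_j}\bigr],\qquad \xi:=\nabla\log\det g .
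\]
One has $H\ge\frac1d\,\xi\otimes\xi$. Their Refined Brascamp--Lieb Theorem \cite[Theorem 3.1]{KM} asserts that, for $\Omega=\Real^d$ and $D^2V>0$, the field
\begin{equation}\label{eq:KM}
\frac12D^2V+\frac12Q_W+\frac1{4d}\,\xi\otimes\xi
\end{equation}
is admissible. It comes from the generalized Ricci tensor of the Hessian metric $g$, which equals $\frac12D^2V+\frac12Q_W+\frac14H$ by a computation of Kolesnikov \cite{Kol}.

Two features of (\ref{eq:KM}) call for improvement. First, half of $D^2V$ is given up, whatever the gain from $\nu$ may be. Second, the field degenerates when the potentials are affine, for instance when both measures are uniform. For a single measure, this degeneracy is overcome by the Payne--Weinberger inequality \cite{PW}, and by the recently proved Kannan--Lov\'asz--Simonovits (KLS) conjecture \cite{BKL,SZ,BK,Mil26}. We address both points for a pair of measures.

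\subsection{Best constants}

In Section \ref{sec:refined} we show that for every $t\in[0,1]$, and on arbitrary convex supports, the field
\begin{equation}\label{eq:Qt}
Q_t:=(1-t)D^2V+t\,Q_W+t(1-t)H
\end{equation}
is admissible whenever it is positive-definite. The value $t=0$ is the Brascamp--Lieb inequality and $t=1/2$ implies (\ref{eq:KM}). After optimizing over $t$, no choice of $\nu$ loses anything against the classical inequality.

The family is complete (Theorem \ref{thm:best}): in any given dimension, a non-negative combination $a_0D^2V+a_1Q_W+a_2H$ is admissible for all pairs if and only if
\[
a_0\le1-t,\qquad a_1\le t,\qquad a_2\le t(1-t)\qquad\text{for some }t\in[0,1].
\]
Moreover, for every $t\in(0,1)$ and $d\ge1$ there are cases of equality in which all three terms contribute, even after $H$ is replaced by $\frac1d\xi\otimes\xi$.

The proof applies Bochner's formula to one vector field in the two affine charts $x$ and $y=T(x)$. The use of these two dual connections is not new. It belongs to the Bochner technique on statistical manifolds (see Opozda \cite{Opozda}), and both identities, together with their average, are written out for the moment map in \cite[Section 3]{Mil26}; see also Klartag \cite{Kla}.

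\subsection{Bounded supports and Wasserstein geodesics}

Our main inequality, Theorem \ref{thm:main}, also contains two free convex functions, one on each support. They enter through a twisted Bochner formula, a device which goes back to complex analysis \cite{DF,BC} (see \cite{CLR} for a different Brascamp--Lieb inequality with a concave weight). If the supports lie in balls of radii $R_0$ and $R_1$, it follows that
\begin{equation}\label{eq:intro-compact}
(1-\eps)\,Q_t+\frac{2\eps}{e}\Bigl(\frac{1-t}{R_0^2}\,\Id+\frac{t}{R_1^2}\,g^2\Bigr)
\end{equation}
is admissible for all $t\in[0,1]$ and $\eps\in(0,1]$. The case $t=0$, $\eps=1/2$ contains the inequality for compactly supported measures of \cite[Theorem 3.3]{KM}.

Let $\mu_s$ denote the push-forward of $\mu$ by $(1-s)\Id+sT$. This Wasserstein geodesic need not consist of log-concave measures, or even have convex supports \cite{SW}. Nevertheless, (\ref{eq:intro-compact}) yields the dimension-free bound
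\begin{equation}\label{eq:intro-PW}
C_P(\mu_s)\le\frac e2\bigl((1-s)R_0+sR_1\bigr)^2
\end{equation}
on its Poincar\'e constant. Similarly, if $D^2V\ge\kappa_0\Id$ and $D^2W\ge\kappa_1\Id$, then (\ref{eq:Qt}) gives the sharp bound $C_P(\mu_s)^{1/2}\le(1-s)\kappa_0^{-1/2}+s\kappa_1^{-1/2}$. A question of this type was raised by Aishwarya and Rotem \cite{AR}. We understand that the last bound was recently obtained by Han and Zhu \cite{HZ}, also by using Bochner's formula at both endpoints, and we claim no novelty for it.

\subsection{Covariance terms}

Write $\sigma_\mu^2=\norm{\Cov(\mu)}_{op}$. In view of the KLS theorem, one would like to replace $R_0,R_1$ in (\ref{eq:intro-compact}) and (\ref{eq:intro-PW}) by $C\sigma_\mu,C\sigma_\nu$. In Section \ref{sec:cov} we disprove this: there are log-concave measures in the plane with bounded covariances whose Wasserstein midpoint has an arbitrarily large Poincar\'e constant (Theorem \ref{thm:counter}).

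The situation changes if $\Id$ and $g^2$ are replaced by their geometric mean $g$. We prove (Theorem \ref{thm:gap}) that for every pair,
\[
(1-\eps)\,Q_t+\eps\,\frac{c}{d^{1/4}\,\sigma_\mu\sigma_\nu}\,g
\]
is admissible, where $c>0$ is a universal constant. This uses the KLS theorem as an input. We have not been able to remove the factor $d^{1/4}$, and leave this as a problem at the end of Section \ref{sec:cov}.

\section{Preliminaries}\label{sec:pre}

We write $\partial_X$ for the Euclidean derivative along $X$, $DX$ for the Jacobian matrix of a vector field, and $\norm{\cdot}$ for the Hilbert--Schmidt norm of a matrix. The Poincar\'e constant $C_P(m)$ of a probability measure $m$ is the best constant in $\Var_m(f)\le C_P(m)\int\abs{\nabla f}^2dm$, for bounded Lipschitz $C^1$ functions $f$. The letters $c,C$ denote positive universal constants, unless stated otherwise.

\subsection{Pairs of log-concave measures}

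Let $\mu=\exp(-V)dx$ and $\nu=\exp(-W)dy$ be probability measures on open convex sets $\Omega,\Omega'\subset\Real^d$, with $V$ and $W$ smooth and convex there. There is a $\mu$-a.e.\ unique gradient of a convex function, $T=\nabla\Phi$, which pushes forward $\mu$ onto $\nu$ \cite{McC95}. The optimal plan $\pi$ is the law of $(x,T(x))$ under $\mu$.

\begin{dfn*}
The pair $(\mu,\nu)$ is called \emph{regular} if $\Phi$ is smooth on $\Omega$ and $g=D^2\Phi>0$. It is called \emph{compact} if $\Omega$ and $\Omega'$ are bounded, their boundaries are smooth with positive-definite second fundamental forms, and $V,W$ are smooth up to the boundary.
\end{dfn*}

Regularity is the setting of \cite{KM}; sufficient conditions for it may be found in \cite{Caf92,CF}. By the theorem of Caffarelli \cite{Caf96} and Urbas \cite{Urbas}, the Brenier map between any two smooth positive densities on the closures of domains as in the second part of the definition is a smooth diffeomorphism of these closures. In particular, compact pairs are regular.

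For a matrix field $S$ on $\Omega'$ we set $T^*S:=g\cdot S(T)\cdot g$, so that $Q_W=T^*D^2W$. Note that
\[
\scalar{HX,X}=\norm{g^{-1/2}(\partial_Xg)g^{-1/2}}^2,\qquad\scalar{\xi,X}=\Tr\bigl[g^{-1/2}(\partial_Xg)g^{-1/2}\bigr],
\]
whence $H\ge\frac1d\xi\otimes\xi$ by Cauchy--Schwarz, as in \cite[Lemma 2.5]{KM}.

\subsection{A twisted Reilly formula}

Set $\dv_\mu X:=\dv X-\partial_XV$.

\begin{lem}\label{lem:reilly}
Let $\Omega$ be bounded and convex with smooth boundary. Let $V$, $\alpha\ge0$ and the vector field $X$ be smooth on $\overline\Omega$, with $X$ tangent to $\partial\Omega$. Then, with $h=\dv_\mu X$,
\[
\int\Bigl(\alpha\Tr\bigl[(DX)^2\bigr]+\scalar{(\alpha D^2V-D^2\alpha)X,X}\Bigr)d\mu\le\int\bigl(\alpha h^2+2h\,\partial_X\alpha\bigr)d\mu .
\]
\end{lem}

\begin{proof}
Direct differentiation gives
\begin{align*}
\dv_\mu(\partial_XX-hX)&=\Tr\bigl[(DX)^2\bigr]+\scalar{D^2V\,X,X}-h^2,\\
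\dv_\mu\bigl((\partial_X\alpha)X\bigr)&=\scalar{D^2\alpha\,X,X}+\scalar{\nabla\alpha,\partial_XX}+h\,\partial_X\alpha .
\end{align*}
Hence, for $Z=\alpha(\partial_XX-hX)-(\partial_X\alpha)X$, the function $\dv_\mu Z$ is the integrand on the left minus the integrand on the right. On $\partial\Omega$, with $n$ the outer unit normal, tangency of $X$ and convexity give $\scalar{Z,n}=\alpha\scalar{\partial_XX,n}=-\alpha\scalar{X,\partial_Xn}\le0$. It remains to apply the divergence theorem.
\end{proof}

\subsection{Gradient fields of the Hessian metric}

Let $(\mu,\nu)$ be a compact pair, and let $Lu:=\dv_\mu(g^{-1}\nabla u)$ be the weighted Laplacian of $(\overline\Omega,g,\mu)$. We call $X=g^{-1}\nabla u$ a \emph{Neumann field} if $u\in C^\infty(\overline\Omega)$ and $X$ is tangent to $\partial\Omega$. By standard elliptic theory, every $h\in C^\infty(\overline\Omega)$ with $\int h\,d\mu=0$ is of the form $\dv_\mu X$ for a Neumann field $X$.

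\begin{lem}\label{lem:fields}
Let $X=g^{-1}\nabla u$ be a Neumann field, and let $Y$ be its push-forward, $Y(T(x))=g(x)X(x)$. Then $Y$ is tangent to $\partial\Omega'$ and $(\dv_\nu Y)\circ T=\dv_\mu X$. Furthermore, there are symmetric matrix fields $P,P'$ on $\overline\Omega$, similar to $DX$ and $(DY)\circ T$ respectively, such that
\[
\norm{P'-P}^2=\scalar{HX,X}.
\]
\end{lem}

\begin{proof}
The first two claims hold for any measure-preserving diffeomorphism of the closures. Differentiating $gX=\nabla u$ and using the symmetry of the third derivatives of $\Phi$, we obtain $g\cdot DX=D^2u-\partial_Xg$. Differentiating $Y\circ T=\nabla u$, we obtain $(DY)(T)\cdot g=D^2u$. We may therefore take
\[
P=g^{-1/2}(D^2u-\partial_Xg)g^{-1/2},\qquad P'=g^{-1/2}\,D^2u\;g^{-1/2}.\qedhere
\]
\end{proof}

\subsection{From compact pairs to regular ones}

All of our estimates will first be established on compact pairs, in the dual form
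\begin{equation}\label{eq:dual}
\int\scalar{QX,X}d\mu\le\int(\dv_\mu X)^2d\mu\qquad\text{for all Neumann fields }X.
\end{equation}
Observe that (\ref{eq:dual}) is preserved by convex combinations of the fields $Q$. The following proposition, proved in the Appendix, converts (\ref{eq:dual}) into (\ref{eq:adm}).

\begin{prop}\label{prop:limit}
Let $(\mu,\nu)$ be a regular pair. There are compact pairs $(\mu_n,\nu_n)$, obtained by conditioning onto sets $\Omega_n\subset\Omega$ and $\Omega_n'\subset\Omega'$ which exhaust $\Omega$ and $\Omega'$, so that:
\begin{enumerate}
\item The Brenier maps $T_n$ converge to $T$ in $C^\infty_{loc}(\Omega)$.
\item If continuous fields $Q^{(n)}\ge0$ satisfy (\ref{eq:dual}) for $(\mu_n,\nu_n)$, and converge locally uniformly on $\Omega$ to a positive-definite field $Q$, then $Q$ is admissible for $\mu$.
\end{enumerate}
\end{prop}

\section{Refined Brascamp--Lieb inequalities}\label{sec:refined}

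Given smooth convex functions $\varphi\le0$ on $\Omega$ and $\psi\le0$ on $\Omega'$, define the positive semi-definite fields
\[
S_\mu:=(1-e^\varphi)D^2V+e^\varphi D^2\varphi,\qquad S_\nu:=(1-e^\psi)D^2W+e^\psi D^2\psi .
\]
We also allow $\varphi\equiv-\infty$, in which case $S_\mu=D^2V$, and similarly for $\psi$.

\begin{thm}[Two-sided Refined Brascamp--Lieb]\label{thm:main}
Let $(\mu,\nu)$ be a regular pair, let $\varphi,\psi$ be as above, and let $t\in[0,1]$. Set $\alpha=(1-t)(1-e^\varphi)$, $\beta=t(1-e^{\psi\circ T})$, and
\[
Q:=(1-t)\,S_\mu+t\;T^*S_\nu+\frac{\alpha\beta}{\alpha+\beta}\,H
\]
(with $0/0=0$). If $Q>0$ on $\Omega$, then for all $f\in C^1(\Omega)$,
\[
\Var_\mu(f)\le\int\scalar{Q^{-1}\nabla f,\nabla f}d\mu .
\]
In particular, $Q_t=(1-t)D^2V+tQ_W+t(1-t)H$ is admissible whenever it is positive-definite.
\end{thm}

\begin{proof}
Assume first that the pair is compact and that $\varphi,\psi$ are smooth up to the boundary (or $\equiv-\infty$). Let $X$ be a Neumann field and $h=\dv_\mu X$. We apply Lemma \ref{lem:reilly} with the weight $1-e^\varphi$. Since
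\[
-D^2(1-e^\varphi)=e^\varphi\bigl(D^2\varphi+\nabla\varphi\otimes\nabla\varphi\bigr),\qquad
2h\,\partial_X(1-e^\varphi)\le e^\varphi h^2+e^\varphi(\partial_X\varphi)^2,
\]
the terms $e^\varphi(\partial_X\varphi)^2$ cancel. In the notation of Lemma \ref{lem:fields}, we obtain
\begin{equation}\label{eq:side0}
\int\Bigl((1-e^\varphi)\norm{P}^2+\scalar{S_\mu X,X}\Bigr)d\mu\le\int h^2d\mu .
\end{equation}
The same argument applies to the field $Y$ on $(\Omega',\nu)$. After pulling back by $T$, it reads
\begin{equation}\label{eq:side1}
\int\Bigl((1-e^{\psi\circ T})\norm{P'}^2+\scalar{(T^*S_\nu)X,X}\Bigr)d\mu\le\int h^2d\mu .
\end{equation}
Add (\ref{eq:side0}) and (\ref{eq:side1}) with coefficients $1-t$ and $t$, and use that pointwise
\[
(\alpha+\beta)\bigl(\alpha\norm{P}^2+\beta\norm{P'}^2\bigr)=\alpha\beta\norm{P'-P}^2+\norm{\alpha P+\beta P'}^2\ge\alpha\beta\scalar{HX,X}.
\]
This proves (\ref{eq:dual}) for $Q$.

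For a regular pair, apply the above to the pairs of Proposition \ref{prop:limit}, with the restrictions of $\varphi$ and $\psi$. The resulting fields are positive semi-definite and converge locally uniformly to $Q$, so $Q$ is admissible. The last assertion is the case $\varphi\equiv\psi\equiv-\infty$.
\end{proof}

\subsection{Best constants}

\begin{thm}\label{thm:best}
Let $d\ge1$.
\begin{enumerate}
\item Given $a_0,a_1,a_2\ge0$, the field $a_0D^2V+a_1Q_W+a_2H$ is admissible for all regular pairs in $\Real^d$ for which it is positive-definite, if and only if there is $t\in[0,1]$ with
\[
a_0\le1-t,\qquad a_1\le t,\qquad a_2\le t(1-t).
\]
\item For every $t\in(0,1)$, there are a regular pair in $\Real^d$ and a non-constant $f$ for which equality holds in (\ref{eq:adm}), both for $Q_t$ and for
\[
\widetilde Q_t:=(1-t)D^2V+t\,Q_W+\frac{t(1-t)}{d}\,\xi\otimes\xi .
\]
For this pair, increasing any of the three coefficients of $\widetilde Q_t$ destroys admissibility.
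\end{enumerate}
\end{thm}

\begin{proof}
(1) Sufficiency follows from Theorem \ref{thm:main}. For necessity we may assume that $d=1$, by taking the product of $d$ copies of a one-dimensional pair and testing functions of $x_1$.

For $\abs{\delta}<1/2$ and $s\in(0,1)$, let
\[
I_\delta(s)=s^{\frac12+\delta}(1-s)^{\frac12-\delta},\qquad x_\delta(s)=\int_{1/2}^s\frac{dr}{I_\delta(r)} .
\]
Let $\mu$ and $\nu$ be the images of the uniform measure on $(0,1)$ under $x_\delta$ and $x_{\delta'}$. The density of $\mu$ at $x_\delta(s)$ is $I_\delta(s)$, so $V''=-I_\delta I_\delta''$. Moreover $T(x_\delta(s))=x_{\delta'}(s)$, so $g=(s/(1-s))^{\delta-\delta'}$. Writing $\omega=\frac{ds}{s(1-s)}$, we find
\[
V''dx^2=\bigl(\tfrac14-\delta^2\bigr)\omega^2,\qquad Q_W\,dx^2=\bigl(\tfrac14-\delta'^2\bigr)\omega^2,\qquad H\,dx^2=(\delta-\delta')^2\omega^2 .
\]
In particular the pair is regular. Admissibility thus means that
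\[
q\cdot\Var_{(0,1)}(f)\le\int_0^1s^2(1-s)^2f'(s)^2ds,\quad q:=a_0\bigl(\tfrac14-\delta^2\bigr)+a_1\bigl(\tfrac14-\delta'^2\bigr)+a_2(\delta-\delta')^2 .
\]
For $f=s^{-\theta}$, the variance is $\frac1{1-2\theta}-\frac1{(1-\theta)^2}$ and the right-hand side is at most $\frac{\theta^2}{1-2\theta}$. Letting $\theta\uparrow1/2$ gives $q\le1/4$, and by continuity this holds for all $\delta,\delta'\in[-\frac12,\frac12]$.

The choices $(\delta,\delta')=(0,0)$ and $(\frac12,-\frac12)$ give $a_0+a_1\le1$ and $a_2\le1/4$. If $a_0,a_1\le1/2$, take $t=1/2$. If $a_0>1/2$, the choice $(\delta,\delta')=(\frac{1-a_0}{2a_0},-\frac12)$ gives $a_0(2a_0-1)+a_2\le a_0^2$. This means that $a_2\le a_0(1-a_0)$, and we take $t=1-a_0$. The case $a_1>1/2$ is symmetric.

(2) On $J=(1,1+t/2)$, let $\phi''(r)=r^{-1/t}$, and let $e^{-v}$ be the probability density proportional to $(r-1)^2(1+t/2-r)^2$. Its push-forward by $\phi'$ has a potential $w$ with $w\circ\phi'=v-\frac1t\log r$. Hence, in dimension one,
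\[
Q_W=v''+\frac{v'}{tr}-\frac{1-t}{t^2r^2},\qquad H=\frac1{t^2r^2},\qquad Q_t=v''+\frac{v'}r .
\]
Since $v''\ge\frac2{(r-1)^2}$, $v'\ge-\frac2{r-1}$ and $\frac1{tr}\le\frac1{2(r-1)}$, we have $Q_W\ge\frac1{(r-1)^2}-\frac1{t^2}>0$. Thus the pair is regular.

Take the product of $d$ copies, and let $f(x)=\sum_i(x_iv'(x_i)-1)=-\dv_\mu x$. Then $\nabla f=Q_t\,x$. Also $\xi_i=-\frac1{tx_i}$, so that $\frac1d\scalar{\xi,x}\xi=Hx$ and $\widetilde Q_t\,x=\nabla f$ as well. The function $f$ has mean zero. Integrating by parts, with no boundary terms since $e^{-v}$ vanishes to second order,
\[
\Var_\mu(f)=\int\scalar{\nabla f,x}d\mu=\int\scalar{Q_t^{-1}\nabla f,\nabla f}d\mu=\int\bigl\langle\widetilde Q_t^{-1}\nabla f,\nabla f\bigr\rangle d\mu .
\]
None of $D^2V$, $Q_W$, $\xi\otimes\xi$ annihilates the vector $x=\widetilde Q_t^{-1}\nabla f$. Therefore adding a positive multiple of any of them to $\widetilde Q_t$ strictly decreases the last integral.
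\end{proof}

\subsection{Brascamp--Lieb inequality for pairs with bounded supports}

\begin{cor}\label{cor:compact}
Let $(\mu,\nu)$ be a regular pair, with $\Omega$ and $\Omega'$ contained in Euclidean balls of radii $R_0$ and $R_1$. Then for all $t\in[0,1]$ and $\eps\in(0,1]$, the following field is admissible:
\[
(1-\eps)\,Q_t+\frac{2\eps}{e}\Bigl(\frac{1-t}{R_0^2}\,\Id+\frac{t}{R_1^2}\,(D^2\Phi)^2\Bigr).
\]
\end{cor}

\begin{proof}
If the first ball is centered at $x_0$, take $\varphi=\abs{x-x_0}^2/R_0^2-1+\log\eps$, and define $\psi$ similarly. Then $\eps/e\le e^\varphi\le\eps$, and so
\begin{equation}\label{eq:S-ball}
S_\mu\ge(1-\eps)D^2V+\frac{2\eps}{eR_0^2}\,\Id ,
\end{equation}
with the analogous bound for $S_\nu$. As $\frac{\alpha\beta}{\alpha+\beta}$ is non-decreasing in each variable, it is at least $(1-\eps)t(1-t)$. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
For $t=0$ and $\eps=1/2$ we obtain $\frac12D^2V+\frac1{eR_0^2}\Id$, whereas \cite[Theorem 3.3]{KM} has $4$ in place of $e$ and assumes that the ball is centered at the barycenter. For a single measure, a still better constant follows from the Payne--Weinberger and Bochner inequalities. The new point in Corollary \ref{cor:compact} is that $\Id$ and $(D^2\Phi)^2$ appear together.
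\end{rem}

\subsection{Optimal plans and Wasserstein geodesics}

\begin{thm}\label{thm:plan}
Let $(\mu,\nu)$ be a regular pair with $S_\mu>0$ and $S_\nu>0$. Then for all $F\in C^1(\Omega\times\Omega')$,
\[
\Var_\pi(F)^{1/2}\le\Bigl(\int\scalar{S_\mu^{-1}\nabla_xF,\nabla_xF}d\pi\Bigr)^{1/2}+\Bigl(\int\scalar{S_\nu^{-1}\nabla_yF,\nabla_yF}d\pi\Bigr)^{1/2}.
\]
\end{thm}

\begin{proof}
Let $f(x)=F(x,T(x))$, so that $\nabla f=p+gq$ with $p=\nabla_xF$ and $q=\nabla_yF$. Let $t\in(0,1)$, and let $Q$ be as in Theorem \ref{thm:main}. For any vector $X$, Cauchy--Schwarz gives
\[
\bigl(\scalar{p,X}+\scalar{q,gX}\bigr)^2\le\Bigl(\frac{\langle S_\mu^{-1}p,p\rangle}{1-t}+\frac{\scalar{S_\nu^{-1}q,q}}{t}\Bigr)\scalar{QX,X}.
\]
Thus the first factor on the right bounds $\scalar{Q^{-1}\nabla f,\nabla f}$. Integrate, apply Theorem \ref{thm:main}, and use $\inf_t\bigl(\frac A{1-t}+\frac Bt\bigr)=(\sqrt A+\sqrt B)^2$.
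\end{proof}

For a log-concave measure $\mu$ supported in a ball of radius $R\le\infty$, with $V-\kappa\abs{x}^2/2$ convex for some $\kappa\ge0$, set $\ell_\mu:=\min(\kappa^{-1/2},\sqrt{e/2}\,R)$.

\begin{cor}[Payne--Weinberger along geodesics]\label{cor:geodesic}
For any two absolutely continuous log-concave probability measures $\mu,\nu$ on $\Real^d$ with $\ell_\mu,\ell_\nu<\infty$, and any $s\in[0,1]$,
\[
C_P(\pi)\le\ell_\mu^2+\ell_\nu^2,\qquad C_P(\mu_s)\le\bigl((1-s)\ell_\mu+s\ell_\nu\bigr)^2 .
\]
\end{cor}

\begin{proof}
For a compact pair we can achieve $S_\mu\ge\ell_\mu^{-2}\Id$, either with $\varphi\equiv-\infty$ or by (\ref{eq:S-ball}) with $\eps=1$, and similarly for $\nu$. Theorem \ref{thm:plan} and Cauchy--Schwarz then give the first bound. Applying the theorem to $F(x,y)=f((1-s)x+sy)$ gives the second.

In general, mollify the potentials and restrict them to smooth uniformly convex subdomains. This produces compact pairs with the same $\kappa$ and $R$, which converge in total variation. Their optimal plans converge weakly to $\pi$ (see the Appendix), and Poincar\'e inequalities pass to weak limits.
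\end{proof}

\begin{rem}
The second bound is an equality for Gaussian measures with scalar covariances. We do not know the best constant in place of $e/2$. The case $\mu=\nu$ on an interval shows that it is at least $4/\pi^2$.
\end{rem}

\section{Covariance terms}\label{sec:cov}

The KLS theorem \cite{BKL,SZ,BK,Mil26} states that every log-concave probability measure $m$ on $\Real^d$ satisfies
\begin{equation}\label{eq:KLS}
C_P(m)\le C\sigma_m^2 .
\end{equation}
In this section we examine what remains of (\ref{eq:KLS}) for pairs.

\subsection{Failure of the KLS inequality along geodesics}

\begin{thm}\label{thm:counter}
For every $M>0$, there is a regular pair $(\mu,\nu)$ in $\Real^2$, with bounded supports, affine potentials and $\sigma_\mu,\sigma_\nu\le8$, such that $\frac1M(\Id+(D^2\Phi)^2)$ is not admissible for $\mu$, and $C_P(\mu_{1/2})\ge M$.
\end{thm}

\begin{proof}
Fix $\eta\in(0,1/2)$. The parameter $R$ below will be taken large, depending on $\eta$. The function
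\[
\theta(z)=-\frac1\eta\log\bigl(e^{-\eta z}+e^{-\eta R}\bigr)
\]
is a concave increasing diffeomorphism of $\Real$ onto $(-\infty,R)$. It satisfies $\theta(z)<z$ and
\begin{equation}\label{eq:theta}
e^{-\eta\theta(z)}\theta'(z)=e^{-\eta z}.
\end{equation}

\emph{The pair.} For $x\in\Real^2$ with $x_1<R$, put $a=x_1-\eta x_2$ and $z=\theta^{-1}(x_1)$, and let
\[
\Phi(x)=\frac{a^2}2+\int_0^{x_1}\theta^{-1},\qquad T(x)=\nabla\Phi(x)=(a+z,\,-\eta a).
\]
Then $D^2\Phi>0$, and $(a,z)$ are linear coordinates on the target. Let $\mu$ have density proportional to $e^{-a-\eta x_1}$ on
\[
\Omega=\{x_1<R,\ x_2>0,\ z<(1+\eta)a\}.
\]
This set is convex, because $z$ is a convex function of $x$. Its image
\[
\Omega'=T(\Omega)=\{a<\theta(z),\ z<(1+\eta)a\}
\]
is convex, because $\theta$ is concave. By (\ref{eq:theta}), the push-forward $\nu$ of $\mu$ has density proportional to $e^{-a-\eta z}$ on $\Omega'$. So $(\mu,\nu)$ is a regular pair with affine potentials.

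\emph{Covariances.} On $\Omega$ we have $a<x_1<z<(1+\eta)a$. Hence $0<x_2<a<R$ and $\abs x,\abs{T(x)}\le3a$. As $R\to\infty$, the set $\Omega'$ increases to the cone $\{a<z<(1+\eta)a\}$. The limiting density of $a$ is proportional to
\[
ae^{-a}\int_0^1e^{-\eta a(1+\eta s)}ds ,
\]
which is $ae^{-a}$ times a decreasing function, and so has second moment at most $6$. By monotone convergence, $\int a^2d\mu\le7$ for large $R$. Thus $\sigma_\mu^2,\sigma_\nu^2\le63$.

\emph{The test function.} In the coordinates $(x_2,z)$, the density of $\mu$ is proportional to $\exp(-\theta(z)+\eta x_2-\eta z)$. Let $z_*=R+\frac1\eta\log\frac1\eta$, and consider the square
\[
\Sigma=\{0<x_2<1/\eta,\ \ z_*<z<z_*+1/\eta\}.
\]
On $\Sigma$ we have $R-1\le\theta(z)<R$, and hence $a>R-2$. For large $R$, it follows that $\Sigma\subset\Omega$ and, by Markov's inequality, that $\mu(\Sigma)\le1/2$. The density varies on $\Sigma$ by a factor of at most $e^3$.

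Fix a non-zero $\chi\in C_c^\infty((0,1)^2)$. Let $G(x_2,z)=\chi(\eta x_2,\eta(z-z_*))$ and $f(x)=G(x_2,z(x))$. By the preceding paragraph,
\[
\int\abs{\nabla G}^2d\mu\le C\eta^2\int f^2d\mu\le2C\eta^2\Var_\mu(f).
\]
Since $z=\Phi_{x_1}-a$, we have $\nabla f=p+gq$, where $p=G_{x_2}e_2-G_z\nabla a$ and $q=G_ze_1$. As in the proof of Theorem \ref{thm:plan},
\[
\scalar{(\Id+g^2)^{-1}\nabla f,\nabla f}\le\abs p^2+\abs q^2\le4\abs{\nabla G}^2 .
\]
Taking $\eta$ small proves the first assertion. For the second, define $\tilde f\in C_c^\infty(\Real^2)$ by $\tilde f(\frac{x+T(x)}2)=f(x)$ for $x\in\Omega$, and by $0$ elsewhere. Then $\Var_{\mu_{1/2}}(\tilde f)=\Var_\mu(f)$, while at corresponding points
\[
|\nabla\tilde f|^2=4\scalar{(\Id+g)^{-2}\nabla f,\nabla f}\le4\scalar{(\Id+g^2)^{-1}\nabla f,\nabla f}.\qedhere
\]
\end{proof}

Taking products with Gaussian measures extends the example to every $d\ge2$.

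\subsection{Spectral gap of the Hessian metric}

\begin{thm}[Refined Brascamp--Lieb with covariance term]\label{thm:gap}
Let $(\mu,\nu)$ be any regular pair in $\Real^d$, and set $\lambda=c\,d^{-1/4}(\sigma_\mu\sigma_\nu)^{-1}$, for a suitable universal constant $c>0$. Then for all $t\in[0,1]$, $\eps\in(0,1]$ and $f\in C^1(\Omega)$,
\[
\Var_\mu(f)\le\int\scalar{\bigl((1-\eps)Q_t+\eps\lambda\,D^2\Phi\bigr)^{-1}\nabla f,\nabla f}d\mu .
\]
\end{thm}

Besides (\ref{eq:KLS}), two known facts are needed. The first is a theorem of E.~Milman \cite{Mil09,Mil11}:
\begin{quote}
Let $(M,g,\mu)$ be a compact, oriented, geodesically convex weighted manifold with smooth boundary and $\Ric_{g,\mu}\ge0$. If the $r$-neighborhood $E_r$ of every Borel set $E$ with $\mu(E)\ge1/2$ satisfies $\mu(E_r)\ge0.59$, then the Neumann spectral gap is at least $c/r^2$.
\end{quote}
The second is McCann's interpolation estimate \cite{McC97}, in its version for generalized geodesics \cite[Chapter 9]{AGS}. We include its short proof.

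\begin{lem}\label{lem:mid}
Let $m=e^{-U}dx$ be log-concave, and let $\zeta$ be a positive probability density on an open convex set. Let $\Theta_0,\Theta_1$ be smooth functions there with $D^2\Theta_i>0$. If $\nabla\Theta_i$ pushes forward $\zeta\,dx$ onto a measure bounded by $M_i\,m$, then $\frac12(\nabla\Theta_0+\nabla\Theta_1)$ pushes it forward onto a measure bounded by $\sqrt{M_0M_1}\,m$.
\end{lem}

\begin{proof}
The assumption means that $\zeta\le M_ie^{-U(\nabla\Theta_i)}\det D^2\Theta_i$ almost everywhere. Take the geometric mean of the two inequalities. By convexity of $U$ and concavity of $\log\det$, we obtain the same inequality for $\Theta=\frac12(\Theta_0+\Theta_1)$, with constant $\sqrt{M_0M_1}$. Since $\nabla\Theta$ is injective, the claim follows.
\end{proof}

The idea of the proof of Theorem \ref{thm:gap} is to perturb the target and to show that the Brenier potential hardly changes (cf.\ \cite{DM} for the stability of Brenier potentials in general).

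\begin{proof}[Proof of Theorem \ref{thm:gap}]
It suffices to show that for a compact pair, the Neumann spectral gap of $-L$ is at least $\lambda$. Indeed, by the spectral theorem this is (\ref{eq:dual}) for the field $\lambda g$. We may then take a convex combination with (\ref{eq:dual}) for $Q_t$, and apply Proposition \ref{prop:limit}, noting that $\sigma_{\mu_n}\to\sigma_\mu$ and $\sigma_{\nu_n}\to\sigma_\nu$.

So let the pair be compact. By \cite{Kol} (see \cite[Theorem 2.4]{KM}), $\Ric_{g,\mu}=Q_{1/2}\ge0$. The Christoffel symbols of $g$ are $\frac12g^{kl}\Phi_{x_ix_jx_l}$, and so every function $u$ satisfies
\[
\mathrm{Hess}_g\,u=\tfrac12\bigl(D^2u+T^*D^2(u\circ T^{-1})\bigr).
\]
Applying this to a defining function of $\Omega$ shows that $\partial\Omega$ is strictly convex for $g$. Consequently, shortest paths between interior points avoid the boundary, and Milman's theorem is applicable.

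Let $E\subset\Omega$ be a Borel set with $\mu(E)\ge1/2$. Passing to a subset, we assume that $\mu(E)=1/2$. By approximating $\frac12+\mathbf 1_E$, choose $\rho\in C^\infty(\overline\Omega)$ with
\[
\tfrac12\le\rho\le\tfrac32,\qquad\int\rho\,d\mu=1,\qquad\int_E\rho\,d\mu\ge0.74 .
\]
Let $\hat\nu\le\frac32\nu$ be the push-forward of $\rho\mu$ by $T$. Let $\hat T=\nabla\hat\Phi$ be the Brenier map from $\mu$ onto $\hat\nu$, which is a smooth diffeomorphism. Normalize $w:=\hat\Phi-\Phi$ so that $\int w\,d\mu=0$.

\emph{Step 1: $w$ is small.} Let $N(y)=\abs{y-y_0}^2-\Tr\Cov(\nu)$, where $y_0$ is the barycenter of $\nu$. Then $\int N\,d\nu=0$, and (\ref{eq:KLS}) gives $\int\abs N\,d\nu\le C\sqrt d\,\sigma_\nu^2$. By the parallelogram law,
\[
\tfrac14|\hat T-T|^2=\tfrac12N(T)+\tfrac12N(\hat T)-N\bigl(\tfrac12(T+\hat T)\bigr).
\]
By Lemma \ref{lem:mid}, the map $\frac12(T+\hat T)$ also pushes forward $\mu$ onto a measure bounded by $\frac32\nu$. Therefore $\int|\hat T-T|^2d\mu\le9\int\abs N\,d\nu$. Since $\nabla w=\hat T-T$, the inequality (\ref{eq:KLS}) for $\mu$ yields
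\begin{equation}\label{eq:w}
\int\abs w\,d\mu\le C\,d^{1/4}\sigma_\mu\sigma_\nu .
\end{equation}

\emph{Step 2: $w$ controls $g$-distances.} Let $x$ be a random point with law $\mu$. Set $x'=T^{-1}(\hat T(x))$, which has law $\rho\mu$, and $y'=T(x')=\hat T(x)$. Consider
\[
B:=\Phi(x)-\Phi(x')-\scalar{y',x-x'} .
\]
By convexity of $\hat\Phi$, we have $\scalar{y',x'-x}\le\hat\Phi(x')-\hat\Phi(x)$, and so $B\le w(x')-w(x)$. Hence
\begin{equation}\label{eq:B}
\E B\le\int w\,(\rho-1)\,d\mu\le\frac12\int\abs w\,d\mu .
\end{equation}
On the other hand, let $\bar x=\frac12(x+x')$ and $k(s)=\scalar{g(x'+s(x-x'))(x-x'),x-x'}$. By Taylor's formula and Cauchy--Schwarz,
\[
B=\int_0^1(1-s)k(s)\,ds\ge\frac12\int_0^{1/2}k(s)\,ds\ge\Bigl(\int_0^{1/2}\sqrt{k(s)}\,ds\Bigr)^2\ge\mathrm{dist}_g(x',\bar x)^2 .
\]
By (\ref{eq:w}), (\ref{eq:B}) and Markov's inequality, $\mathrm{dist}_g(x',\bar x)<r$ with probability at least $0.99$, where $r^2=C'd^{1/4}\sigma_\mu\sigma_\nu$ and $C'$ is universal.

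\emph{Step 3: concentration.} Since $x'\in E$ with probability at least $0.74$, we have $\bar x\in E_r$ with probability at least $0.73$. Now $\bar x=\frac12(T^{-1}+\hat T^{-1})(y')$, and $y'$ has law $\hat\nu$. The maps $T^{-1}$ and $\hat T^{-1}$ are the gradients of the Legendre transforms of $\Phi$ and $\hat\Phi$, and they push forward $\hat\nu$ onto $\rho\mu$ and $\mu$ respectively. By Lemma \ref{lem:mid}, the law of $\bar x$ is bounded by $\sqrt{3/2}\,\mu$. Thus
\[
\mu(E_r)\ge0.73\sqrt{2/3}>0.59,
\]
and Milman's theorem completes the proof.
\end{proof}

\begin{rem}
The factor $d^{1/4}$ is not needed if one of the measures is uniformly log-concave and its covariance is replaced by the curvature bound. Suppose that the pair is compact, $D^2W\ge\kappa\Id$, and $u$ is a Neumann eigenfunction of $-L$ with eigenvalue $\lambda_1>0$. Then (\ref{eq:side1}) gives $\kappa\int\abs{\nabla u}^2d\mu\le\lambda_1^2\int u^2d\mu$, and so $\lambda_1\ge c\sqrt\kappa/\sigma_\mu$ by (\ref{eq:KLS}).
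\end{rem}

\begin{problem*}
Does Theorem \ref{thm:gap} hold with $\lambda=c/(\sigma_\mu\sigma_\nu)$? For $\nu=\mu$ and $\eps=1$, this is the KLS theorem.
\end{problem*}

\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{thm}{0}
\setcounter{equation}{0}

Here we prove Proposition \ref{prop:limit}. Since $\Omega$ may have a boundary, and $Q^{(n)}$ is only controlled on compact subsets, the main issue is to find cut-off functions which work for all $n$ simultaneously.

Choose bounded open convex sets $\Omega_n\Subset\Omega$ and $\Omega_n'\Subset\Omega'$, having smooth boundaries with positive-definite second fundamental forms, which eventually contain any given compact subset. We may assume that $\mu(\Omega_n)\ge1/2$. Let $\mu_n\le2\mu$ and $\nu_n$ be the conditioned measures, and let $T_n=\nabla\Phi_n$ be the Brenier map between them.

\begin{proof}[Proof of Proposition \ref{prop:limit} (1)]
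The marginals converge in total variation. Every weak limit of the optimal plans is a coupling of $\mu$ and $\nu$ with cyclically monotone support, and hence equals $\pi$ by \cite{McC95}. It follows that $T_n\to T$ locally in measure. As the maps are monotone and $T$ is continuous, the convergence is locally uniform, and so is that of $\Phi_n$ to $\Phi$ after adding constants.

We have $\det D^2\Phi_n=c_n\exp(W(\nabla\Phi_n)-V)$ with $c_n\to1$. The right-hand side is thus locally bounded away from $0$ and $\infty$, uniformly for large $n$. Since $D^2\Phi>0$, each point of $\Omega$ has a section of $\Phi$ which is compactly contained in $\Omega$. For large $n$, the sections of $\Phi_n$ of the same height are then trapped between two fixed neighborhoods of this point, both relatively compact in $\Omega$. Caffarelli's interior $C^{1,\alpha}$ and $C^{2,\alpha}$ estimates (see \cite[Chapter 4]{Fig}), followed by Schauder estimates, bound all derivatives of $\Phi_n$ near the point, uniformly in $n$. The assertion follows from the Arzel\`a--Ascoli theorem.
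\end{proof}

\begin{lem}\label{lem:cutoff}
There are a locally Lipschitz function $U:\Omega\to[0,\infty)$ with compact sublevel sets, and a constant $K$ depending only on $\mu$, such that for all $n$ and all Neumann fields $X$ of $(\mu_n,\nu_n)$,
\[
\int\abs{\partial_XU}d\mu_n\le K\norm{\dv_{\mu_n}X}_{L^2(\mu_n)} .
\]
\end{lem}

\begin{proof}
Translate so that $0\in\Omega$. Let $p$ be the gauge function of $\Omega$ and let $\ell=1-p$, a concave Lipschitz function with values in $(0,1]$ on $\Omega$. Recall that $V$ is bounded below and tends to infinity as $\abs x\to\infty$. Therefore
\[
U:=V-\inf V-\log\ell
\]
has compact sublevel sets in $\Omega$.

By convexity, $V((1-\delta)x)\le V(x)+\delta(V(0)-\inf V)$. Hence
\[
\mu(\ell>\delta)=\mu((1-\delta)\Omega)\ge(1-\delta)^de^{-\delta(V(0)-\inf V)}=1-O(\delta),
\]
and in particular $\int\ell^{-1/2}d\mu<\infty$.

Let $h=\dv_{\mu_n}X$, and denote the norm of $L^2(\mu_n)$ by $\norm{\cdot}_2$. With $P$ as in Lemma \ref{lem:fields}, we have $\partial_XV=\Tr P-h$, and Lemma \ref{lem:reilly} with $\alpha=1$ gives $\int\norm P^2d\mu_n\le\norm h_2^2$. Thus $\norm{\partial_XV}_2\le(1+\sqrt d)\norm h_2$.

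Next, let $J=\int\ell^{-3/2}(\partial_X\ell)^2d\mu_n$, and suppose for the moment that $\ell$ is smooth on $\overline{\Omega_n}$. The weight $\alpha=\sqrt\ell\le1$ satisfies $-D^2\alpha\ge\frac14\ell^{-3/2}\nabla\ell\otimes\nabla\ell$. Since $\Tr[(DX)^2]=\norm P^2\ge0$, Lemma \ref{lem:reilly} gives
\[
\frac J4\le\norm h_2^2+\int\abs h\,\ell^{-1/2}\abs{\partial_X\ell}d\mu_n\le\norm h_2^2+\norm h_2\sqrt J ,
\]
and so $\sqrt J\le5\norm h_2$. This extends to our $\ell$ by mollification and Fatou's lemma. Finally,
\[
\int\abs{\partial_X\log\ell}d\mu_n\le\sqrt J\,\Bigl(2\int\ell^{-1/2}d\mu\Bigr)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit} (2)]
We prove (\ref{eq:adm}) for all locally Lipschitz $f$. By truncation and monotone convergence in $\Var_\mu(f)=\frac12\iint(f(x)-f(x'))^2d\mu\,d\mu$, we may assume that $f$ is bounded. We may also assume that $\mathcal E:=\int\scalar{Q^{-1}\nabla f,\nabla f}d\mu$ is finite.

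Fix $w\in C_c^\infty(\Omega)$. Let $h_n=w-\int w\,d\mu_n$, and let $X_n$ be a Neumann field with $\dv_{\mu_n}X_n=h_n$. The cut-off $\chi_k=\min(1,(2-U/k)_+)$ has compact support in $\Omega$. For large $n$, this support lies in $\Omega_n$, and $Q^{(n)}>0$ on it. Integrating by parts, and using Cauchy--Schwarz, (\ref{eq:dual}) and Lemma \ref{lem:cutoff}, we obtain
\begin{align*}
\abs{\int f\chi_kh_n\,d\mu_n}&\le\int\chi_k\abs{\partial_{X_n}f}d\mu_n+\frac{\norm f_\infty}k\int\abs{\partial_{X_n}U}d\mu_n\\
&\le\Bigl[\Bigl(\int\chi_k^2\bigl\langle(Q^{(n)})^{-1}\nabla f,\nabla f\bigr\rangle d\mu_n\Bigr)^{1/2}+\frac{K\norm f_\infty}k\Bigr]\norm{h_n}_{L^2(\mu_n)} .
\end{align*}
Letting first $n\to\infty$ and then $k\to\infty$ gives $\abs{\Cov_\mu(f,w)}\le\sqrt{\mathcal E\,\Var_\mu(w)}$. Since $C_c^\infty(\Omega)$ is dense in $L^2(\mu)$, we conclude that $\Var_\mu(f)\le\mathcal E$.
\end{proof}

\begin{thebibliography}{99}

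\bibitem{AR} G.~Aishwarya and L.~Rotem. New Brunn--Minkowski and functional inequalities via convexity of entropy. Preprint, 2023.

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, 2005.

\bibitem{BK} K.~Balasubramanian and S.~Kasiviswanathan. A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures. arXiv:2610.07728.

\bibitem{BC} B.~Berndtsson and P.~Charpentier. A Sobolev mapping property of the Bergman kernel. \emph{Math. Z.} 235 (2000), 1--10.

\bibitem{BKL} P.~Bizeul, B.~Klartag and J.~Lehec. Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474.

\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22 (1976), 366--389.

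\bibitem{Caf92} L.~A.~Caffarelli. The regularity of mappings with a convex potential. \emph{J. Amer. Math. Soc.} 5 (1992), 99--104.

\bibitem{Caf96} L.~A.~Caffarelli. Boundary regularity of maps with convex potentials II. \emph{Ann. of Math.} 144 (1996), 453--496.

\bibitem{CF} D.~Cordero-Erausquin and A.~Figalli. Regularity of monotone transport maps between unbounded domains. arXiv:1902.07621.

\bibitem{CLR} D.~Cordero-Erausquin, G.~V.~Livshyts and L.~Rotem. Remarks on the Brascamp--Lieb inequality. arXiv:2610.34289.

\bibitem{DM} A.~Delalande and Q.~M\'erigot. Quantitative stability of optimal transport maps under variations of the target measure. \emph{Duke Math. J.} 172 (2023), 3321--3357.

\bibitem{DF} H.~Donnelly and C.~Fefferman. $L^2$-cohomology and index theorem for the Bergman metric. \emph{Ann. of Math.} 118 (1983), 593--618.

\bibitem{Fig} A.~Figalli. \emph{The Monge--Amp\`ere Equation and Its Applications}. European Mathematical Society, 2017.

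\bibitem{HZ} B.-X.~Han and Z.-N.~Zhu. Sharp Poincar\'e interpolation along Wasserstein geodesics. Preprint, 2026 (cited from memory).

\bibitem{Kla} B.~Klartag. Logarithmically-concave moment measures I. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2116, Springer, 2014, 231--260.

\bibitem{Kol} A.~V.~Kolesnikov. Hessian metrics, $CD(K,N)$-spaces, and optimal transportation of log-concave measures. \emph{Discrete Contin. Dyn. Syst.} 34 (2014), 1511--1532.

\bibitem{KM} A.~V.~Kolesnikov and E.~Milman. Riemannian metrics on convex sets with applications to Poincar\'e and log-Sobolev inequalities. \emph{Calc. Var. Partial Differential Equations} 55 (2016), Paper No.~77. arXiv:1510.02971.

\bibitem{McC95} R.~J.~McCann. Existence and uniqueness of monotone measure-preserving maps. \emph{Duke Math. J.} 80 (1995), 309--323.

\bibitem{McC97} R.~J.~McCann. A convexity principle for interacting gases. \emph{Adv. Math.} 128 (1997), 153--179.

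\bibitem{Mil09} E.~Milman. On the role of convexity in isoperimetry, spectral gap and concentration. \emph{Invent. Math.} 177 (2009), 1--43.

\bibitem{Mil11} E.~Milman. Isoperimetric bounds on convex manifolds. In \emph{Concentration, Functional Inequalities and Isoperimetry}, Contemp. Math. 545, Amer. Math. Soc., 2011, 195--208.

\bibitem{Mil26} E.~Milman. Presenting a simple proof of the KLS theorem via the moment map. arXiv:2612.30976.

\bibitem{Opozda} B.~Opozda. Bochner's technique for statistical structures. \emph{Ann. Global Anal. Geom.} 48 (2015), 357--395.

\bibitem{PW} L.~E.~Payne and H.~F.~Weinberger. An optimal Poincar\'e inequality for convex domains. \emph{Arch. Rational Mech. Anal.} 5 (1960), 286--292.

\bibitem{SW} F.~Santambrogio and X.-J.~Wang. Convexity of the support of the displacement interpolation: counterexamples. \emph{Appl. Math. Lett.} 58 (2016), 152--158.

\bibitem{SZ} Z.~Song and X.~Zhang. An $O(1)$ bound for the KLS constant. arXiv:2610.01447v2.

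\bibitem{Urbas} J.~Urbas. On the second boundary value problem for equations of Monge--Amp\`ere type. \emph{J. Reine Angew. Math.} 487 (1997), 115--124.

\end{thebibliography}

\end{document}
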